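\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\begin{document}

\title{A Short Proof of the M\"obius Characterization\\ of Metric Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foertsch and Schroeder proved that a compact extended Ptolemy metric space in
which any three points lie on a circle is M\"obius equivalent to a chordal
sphere. We give a short proof which needs only Euclidean geometry and
compactness. It also yields their characterization of hemispheres.
\end{abstract}

\section{Introduction}

This paper gives elementary proofs of the two main results of \cite{FS},
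Theorems \ref{thm:sphere} and \ref{thm:hemisphere} below. Both start from
Ptolemy's theorem: four points of the Euclidean space $\E^n$ satisfy
\begin{equation}\label{eq:pt}
d(x_1,x_3)\,d(x_2,x_4)\;\le\; d(x_1,x_2)\,d(x_3,x_4)+d(x_1,x_4)\,d(x_2,x_3),
\end{equation}
and equality holds when they lie on a circle in this order.

A {\em Ptolemy space} is a metric space in which (\ref{eq:pt}) always holds.
A {\em circle} in such a space is a subset homeomorphic to $S^1$ on which
(\ref{eq:pt}) is an equality for all cyclically ordered quadruples. We allow
extended metrics, which may have one point at infinity (see Section
\ref{subsec:inversion}). The chordal metric of the unit sphere
$S^n\sub\E^{n+1}$ is denoted by $d_0$.

\begin{theorem}[Theorem 1.2 in \cite{FS}]\label{thm:sphere}
Suppose that $X$ is a compact extended Ptolemy space with at least three
points, and that there is a circle through every triple of points. Then $X$ is
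M\"obius equivalent to $(S^n,d_0)$ for some $n\ge1$.
\end{theorem}

A {\em Ptolemy segment}, or simply a segment, is a subset homeomorphic to
$[0,1]$ on which (\ref{eq:pt}) is an equality for all ordered quadruples.

\begin{theorem}[Theorem 1.4 in \cite{FS}]\label{thm:hemisphere}
Suppose that $X$ is a compact extended Ptolemy space with at least three
points, and that there is a circle or a segment through every triple of points.
Then $X$ is M\"obius equivalent to $(S^n,d_0)$ or to the closed hemisphere
$(S^n_+,d_0)$ for some $n\ge1$.
\end{theorem}

The proof of Theorem \ref{thm:sphere} in \cite{FS} sends a point to infinity
and shows that Busemann functions are affine. It also invokes three rigidity
theorems: the uniqueness of geodesics in proper geodesic Ptolemy spaces
\cite{FLS}, the Hitzelberger--Lytchak theorem on spaces with many affine
functions \cite{HL}, and Schoenberg's theorem on Ptolemy norms \cite{Sch}.
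The longer proof of Theorem \ref{thm:hemisphere} avoids the first two. It
passes instead through an induction over affine hulls and a classification of
subsets of $\E^n$, which is sketched there. The related characterizations in
\cite{BS} and \cite{Sm} assume the existence of many inversions.

We keep the idea of \cite{FS} that Busemann functions are affine, and we appeal
to none of the three theorems. The Busemann functions themselves serve as
linear coordinates, so the first two are not needed. The case of Schoenberg's
theorem that we need is proved by applying (\ref{eq:pt}) to a single trapezoid.
For Theorem \ref{thm:hemisphere}, the induction is replaced by a look at the
rays issuing from one point, and the classification takes a few lines.

Several ingredients are borrowed. The proof of Proposition \ref{prop:affine} is
the argument of \cite[Sections 4.2 and 4.4]{FS}, written for arbitrary division
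ratios and for circles and segments at once. Lemma \ref{lem:linear} is a
reduced form of the evaluation map of \cite{LS}, \cite{HL} and
\cite[Section 4.4]{FS}. Comparing a norm with an extremal ellipse goes back to
Day \cite{D} and Schoenberg \cite{Sch}, and the fact that the contact points
span goes back to John \cite{J}. Aubrun and Cavichioli \cite{AC} also
characterize Euclidean norms by means of a contact set which is both a subspace
and a spanning set.

Section \ref{sec:moeb} contains the preliminaries and the result on norms.
The two theorems are proved in Section \ref{sec:many}.

\section{Metric M\"obius Geometry}\label{sec:moeb}

\subsection{M\"obius equivalence and inversion}\label{subsec:inversion}

An {\em extended metric} $d$ on $X$ is either a metric, or a metric on
$X\sm\{\om\}$ together with a {\em remote point} $\om$ at infinite distance
from all other points. The open balls about non-remote points and the
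complements of the closed ones generate the topology. If one of four distinct
points is remote, the factors containing it are deleted from (\ref{eq:pt}).
A bijection is a {\em M\"obius equivalence} if, for any four distinct points,
it preserves the ratios of the three products in (\ref{eq:pt}). Inversions of
$\E^n\cup\{\infty\}$ are examples. So is the stereographic projection, which
identifies $(S^n,d_0)$ with $\E^n\cup\{\infty\}$, and $(S^n_+,d_0)$ with a
closed halfspace together with $\infty$.

Let $(X,d)$ be a compact extended Ptolemy space. If it has a remote point, call
this point $\om$ and put $|xy|=d(x,y)$. Otherwise choose any $\om\in X$,
declare it remote, and put
$$|xy|=\frac{d(x,y)}{d(x,\om)\,d(y,\om)}\qquad\text{for }x,y\ne\om .$$
This multiplies the three products in (\ref{eq:pt}) by a common factor. So
(\ref{eq:pt}) and its equality cases are preserved, and the quadruples
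containing $\om$ give the triangle inequality. The topology of $X\sm\{\om\}$ is
unchanged, because $|xy|$ is $d$-continuous and
$d(x,y)\le(\operatorname{diam}X)^2|xy|$.

In both cases we write $M$ for the Ptolemy space $X\sm\{\om\}$ with the metric
$|xy|$. For $o\in M$ the function $x\mapsto|ox|$ is continuous from $X$ to
$[0,\infty]$. Hence $M$ is {\em proper}: its closed balls are compact.

\subsection{Circles and segments in Ptolemy spaces}

Equality in (\ref{eq:pt}) is unaffected by reversing or cyclically permuting
the four points. We may therefore regard a segment, too, as cyclically ordered.
Let $x,y,w$ be distinct points of a circle or segment $\si$. An arc of $\si$
which joins two of them and avoids the third will be called a {\em side}.
A circle has three sides and a segment has two. If $u$ is an inner point of the
side from $y$ to $w$, then $x,y,u,w$ are in cyclic order.

\begin{lemma}\label{lem:line}
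Let $x,y\in M$ with $r=|xy|>0$, and let $\si$ be a circle or a segment through
$x,y,\om$. Then there is an isometric embedding $\gamma:J\to M$ with
$\gamma(0)=x$ and $\gamma(r)=y$. Here $J=\R$ if $\si$ is a circle, and $J$ is
the union of two of the intervals $(-\infty,0]$, $[0,r]$, $[r,\infty)$ if $\si$
is a segment.
\end{lemma}

\begin{proof}
Cut the cyclic order at $\om$, oriented so that $x<y$. For $a<a'<a''$ in
$\si\sm\{\om\}$ the Ptolemy equality with $\om$ reads $|aa''|=|aa'|+|a'a''|$.
Thus the signed distance from $x$ embeds $\si\sm\{\om\}$ isometrically in $\R$.
By continuity it maps each side, with $\om$ removed, onto the corresponding
interval. Let $\gamma$ be its inverse.
\end{proof}

\subsection{Convexity and Busemann Functions}

A {\em ray} is an isometric embedding $c:[0,\infty)\to M$. Its {\em Busemann
function} $b(x)=\lim_{t\to\infty}(|x\,c(t)|-t)$ exists by monotonicity and is
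$1$-Lipschitz. For $x\ne y$ we consider the slope
$$s(x,y)=\frac{b(y)-b(x)}{|xy|}.$$
We say that $m$ lies {\em between} $x$ and $y$ if $m\ne x,y$ and
$|xm|+|my|=|xy|$. In this case take the Ptolemy inequality
$$|xy|\,|m\,c(t)|\le|my|\,|x\,c(t)|+|xm|\,|y\,c(t)|,$$
subtract $|xy|\,t$ and let $t\to\infty$. This gives
$|xy|\,b(m)\le|my|\,b(x)+|xm|\,b(y)$, that is,
\begin{equation}\label{eq:convex}
s(x,m)\le s(m,y).
\end{equation}

\subsection{Normed Vector Spaces}

The following is the finite dimensional case of the theorem in \cite{Sch}.

\begin{proposition}\label{prop:norm}
A norm $\|\cdot\|$ on $\R^n$ which satisfies the Ptolemy inequality is
Euclidean.
\end{proposition}

\begin{proof}
Consider the quadratic forms $q$ with $q(x)\ge\|x\|^2$ for all $x$. They are
positive definite, so by compactness one of them has minimal trace. Fix this
$q$ and put $|x|=\sqrt{q(x)}$. We show that the contact set
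$Z=\{x:\|x\|=|x|\}$ is a linear subspace and that it spans $\R^n$.

Clearly $Z$ is closed under scalar multiplication. Let $x,y\in Z$ be linearly
independent, and put
$$x'=-\frac{|y|}{|x|}\,x,\qquad y'=-\frac{|x|}{|y|}\,y .$$
The chords $[x,x']$ and $[y,y']$ cross at $0$, and $|x||x'|=|y||y'|$. So
$x,y,x',y'$ lie in this order on a circle of the Euclidean norm $|\cdot|$; they
form an isosceles trapezoid. Therefore
\begin{align*}
|x-x'|\,|y-y'|&=|x-y|\,|x'-y'|+|x-y'|\,|y-x'|\\
&\ge\|x-y\|\,\|x'-y'\|+\|x-y'\|\,\|y-x'\|\\
&\ge\|x-x'\|\,\|y-y'\|.
\end{align*}
The two ends agree, since $x-x'$ and $y-y'$ are multiples of $x$ and $y$. As
all factors are positive, $\|x-y\|=|x-y|$. Thus $Z$ is a subspace.

Suppose $Z\ne\R^n$. Using the standard scalar product, choose $a\perp Z$ with
$\langle a,a\rangle=n+1$. The form
$p(x)=\langle x,x\rangle-\langle a,x\rangle^2$ has trace $-1$ and is positive
on $Z\sm\{0\}$. On the compact set $\{x:\langle x,x\rangle=1,\ p(x)\le0\}$ the
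function $q-\|\cdot\|^2$ therefore has a positive lower bound. Hence
$q+\varepsilon p\ge\|\cdot\|^2$ everywhere for small $\varepsilon>0$, which
contradicts the minimality of the trace.
\end{proof}

\section{Ptolemy spaces with many circles}\label{sec:many}

From now on $X$ satisfies the hypothesis of Theorem \ref{thm:hemisphere}, which
includes that of Theorem \ref{thm:sphere}, and $M=X\sm\{\om\}$ is as in Section
\ref{subsec:inversion}.

\subsection{$3$-Point Ptolemy-Circle Spaces}

The plan is to use the Busemann functions as coordinates on $M$. In these
coordinates the circles through $\om$ become straight lines, and so $M$ becomes
a vector space. We state the two steps so that they cover segments as well.

\begin{proposition}\label{prop:affine}
Every Busemann function on $M$ is affine: equality holds in
{\rm(\ref{eq:convex})} whenever $m$ lies between $x$ and $y$.
\end{proposition}

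Before proving this, we construct the coordinates. Fix $o\in M$. Let $B$ be the
set of Busemann functions of all rays in $M$, each shifted by a constant so
that it vanishes at $o$. Since $|b(x)|\le|ox|$ for $b\in B$, we obtain a map
$$\Phi:M\to\ell^\infty(B),\qquad\Phi(x)=(b(x))_{b\in B},\qquad\Phi(o)=0 .$$

\begin{lemma}\label{lem:linear}
The map $\Phi$ is an isometric embedding. For $\gamma:J\to M$ as in Lemma
\ref{lem:line} and $t\in J$,
$$\Phi(\gamma(t))=\Phi(x)+\frac tr\,\bigl(\Phi(y)-\Phi(x)\bigr).$$
\end{lemma}

\begin{proof}
The formula holds because each $b\circ\gamma$ is affine by Proposition
\ref{prop:affine}. The map $\Phi$ is $1$-Lipschitz because each $b$ is. Given
$x\ne y$, take $\gamma$ from Lemma \ref{lem:line}. Its domain contains a
halfline, and the Busemann function $b$ of the corresponding ray satisfies
$b(\gamma(t))=\pm t+\mathrm{const}$ on $J$. Hence $|b(x)-b(y)|=|xy|$.
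\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
Let $b$ belong to the ray $c$, and put $w_i=c(i)$, with $i$ so large that
$|xw_i|,|yw_i|>1$. Choose a circle or segment through $x,y,w_i$. It has a side
joining $w_i$ to $x$ or to $y$. The claim is symmetric in $x$ and $y$, so after
passing to a subsequence we may assume that there is always a side from $y$ to
$w_i$. On it choose $u_i$ with $|yu_i|=1$. Since $M$ is proper, we may assume
$u_i\to u\in M$. The Ptolemy equality for $x,y,u_i,w_i$ and the triangle
inequality give
$$|xy|\,|u_iw_i|+|xw_i|\;=\;|xu_i|\,|yw_i|\;\le\;(|xy|+1)\,|yw_i| .$$

Divide the equality by $i$ and let $i\to\infty$. We get $|xu|=|xy|+1$. Hence
$|mu|\ge|xu|-|xm|=|my|+1$, and $y$ lies between $m$ and $u$.

Next subtract $(|xy|+1)\,i$ from the two outer terms and let $i\to\infty$. We
get $|xy|\,b(u)+b(x)\le(|xy|+1)\,b(y)$, that is, $s(y,u)\le s(x,y)$. Together
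with (\ref{eq:convex}) this yields
$$s(x,m)\le s(m,y)\le s(y,u)\le s(x,y).$$
But $s(x,y)$ is a mean of $s(x,m)$ and $s(m,y)$ with positive weights. So these
two slopes are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
In Lemma \ref{lem:linear} we can always take $J=\R$. Thus $\Phi(M)$ contains
$0$ and the affine line through any two of its points, and so it is a linear
subspace. Its closed unit ball is compact, so it has finite dimension $n$, and
$n\ge1$ because $M$ has at least two points. By Proposition \ref{prop:norm},
$M$ is isometric to $\E^n$. Hence $X$ is M\"obius equivalent to
$\E^n\cup\{\infty\}$, and therefore to $(S^n,d_0)$.
\end{proof}

\subsection{$3$-Point Ptolemy-Segment Spaces}

We now turn to Theorem \ref{thm:hemisphere}. Identify $M$ with $\Phi(M)$, which
is closed in $\ell^\infty(B)$ because $M$ is proper. Two distinct points cut
their affine line into three closed pieces, an interval and two halflines.
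Lemmas \ref{lem:line} and \ref{lem:linear} show:
\begin{itemize}
\item[$(*)$] for any two distinct points of $M$, at least two of the three
pieces lie in $M$.
\end{itemize}
We first place $M$ in a Euclidean space and then determine its shape.

\begin{lemma}\label{lem:span}
$M$ is a subset with nonempty interior of a finite dimensional Euclidean
subspace $V\sub\ell^\infty(B)$.
\end{lemma}

\begin{proof}
Let $K=\{v:tv\in M\text{ for all }t\ge0\}$ and $V=K\cup(-K)$. Both sets are
closed, $K\sub M$, and $V$ is invariant under scalar multiplication. Applying
$(*)$ to $0$ and $x\in M\sm\{0\}$ gives $x\in K$ or $-x\in K$. So $M\sub V$.

Moreover $M-M\sub V$. Indeed, for distinct $x,y\in M$, property $(*)$ provides
a halfline $\{z+tw:t\ge0\}\sub M$ with $w=\pm(x-y)$. Then $z/t+w\in V$ for all
$t>0$, and hence $w\in V$.

Let $u,v\in K$. Then $u-v\in M-M\sub V$. If $\frac12(u+v)\in M$, then
$u+v\in V$. If not, then $2v-u\in M$ by $(*)$, and again
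$$u+v=3v-(2v-u)\in M-M\sub V .$$
Thus $V$ is a linear subspace. Its closed unit ball is the union of a compact
subset of $M$ and its negative, so $\dim V<\infty$.

Either $K=V$, or $V\sm(-K)$ is a nonempty open subset of $V$ contained in $K$.
In both cases $M$ contains a ball of $V$. Translations and dilations move any
quadruple of $V$ into this ball, so $V$ is a Ptolemy space. It is Euclidean by
Proposition \ref{prop:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hemisphere}]
By Lemma \ref{lem:span} we may assume $X=M\cup\{\infty\}$, where $M\sub\E^n$ is
closed and has nonempty interior, and $n\ge1$. If $M=\E^n$, then $X$ is
M\"obius equivalent to $(S^n,d_0)$.

Otherwise choose $z\notin M$ and a point $p\in M$ nearest to $z$. As in
\cite{FS}, we apply an inversion centered at $p$. It maps the open ball about
$z$ of radius $|zp|$ onto an open halfspace. So it maps $X$ onto
$M'\cup\{\infty\}$, where $M'$ is closed, has nonempty interior, and lies in
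$\{h\ge0\}$ for a nonconstant affine function $h$. The hypothesis of the
theorem is M\"obius invariant, and isometric embeddings of subsets of $\R$ into
$\E^n$ are affine. Hence $M'$ satisfies $(*)$ by Lemma \ref{lem:line}.

If $x,y\in M'$ and $h(x)<h(y)$, the halfline from $x$ pointing away from $y$
leaves $\{h\ge0\}$. By $(*)$ the whole halfline from $x$ through $y$ lies in
$M'$. Apply this first with an interior point $x_0$ of $M'$ in place of $x$ and
with points $y$ near $x_0$. It follows that $\{h>h(x_0)\}\sub M'$. Now let
$x\in M'$ be arbitrary. Every halfline from $x$ along which $h$ strictly
increases enters $\{h>h(x_0)\}$, and so it lies in $M'$. Thus
$\{h>h(x)\}\sub M'$ for all $x\in M'$. Since $M'$ is closed, it is the
halfspace $\{h\ge\inf_{M'}h\}$, and $X$ is M\"obius equivalent to
$(S^n_+,d_0)$.
\end{proof}

\begin{thebibliography}{FLS}

\bibitem[AC]{AC} G.~Aubrun, M.~Cavichioli, {\em A characterization of inner
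product spaces via norming vectors}, arXiv:2409.12857.

\bibitem[BS]{BS} S.~Buyalo, V.~Schroeder, {\em M\"obius characterization of the
boundary at infinity of rank one symmetric spaces}, arXiv:1211.3237.

\bibitem[D]{D} M.~M.~Day, {\em Some characterizations of inner-product spaces},
Trans. Amer. Math. Soc. 62 (1947), 320--337.

\bibitem[FLS]{FLS} T.~Foertsch, A.~Lytchak, V.~Schroeder, {\em Non-positive
curvature and the Ptolemy inequality}, arXiv:0705.1042.

\bibitem[FS]{FS} T.~Foertsch, V.~Schroeder, {\em A M\"obius characterization of
metric spheres}, arXiv:1008.3250.

\bibitem[HL]{HL} P.~Hitzelberger, A.~Lytchak, {\em Spaces with many affine
functions}, arXiv:math/0511583.

\bibitem[J]{J} F.~John, {\em Extremum problems with inequalities as subsidiary
conditions}, in: Studies and Essays Presented to R.~Courant, Interscience,
New York, 1948, 187--204.

\bibitem[LS]{LS} A.~Lytchak, V.~Schroeder, {\em Affine functions on
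$\operatorname{CAT}(\kappa)$ spaces}, arXiv:math/0410421.

\bibitem[Sch]{Sch} I.~J.~Schoenberg, {\em A remark on M.~M.~Day's
characterization of inner-product spaces and a conjecture of
L.~M.~Blumenthal}, Proc. Amer. Math. Soc. 3 (1952), 961--964.

\bibitem[Sm]{Sm} A.~Smirnov, {\em Ptolemy spaces with strong inversions},
arXiv:1211.5125.

\end{thebibliography}

\end{document}
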